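\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Local cohomology of varieties of complexes of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors of all local cohomology modules
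supported on the variety of complexes $A\to H\to B$ over $\C$, or on
any of its irreducible components, for spaces of arbitrary dimension.
When $\dim H\leq\max(\dim A,\dim B)$ we do the same for every orbit
closure in this variety, where the answer counts permutations with a
given descent set.
\end{abstract}
\maketitle

\section{Introduction}
Let $A,H,B$ be complex vector spaces of dimensions $a,h,b$, and let
$\cN$ be the variety of complexes $A\to H\to B$. This is also the
nullcone for $GL(H)$ acting on $a$ vectors and $b$ covectors. The local
cohomology modules of the ambient polynomial ring, with support in
$\cN$ or in one of its rank loci, have finite length over the Weyl
algebra. The problem we consider is to find their composition factors.
If $B=0$ the rank loci are the generic determinantal varieties, and the
answer is due to Raicu and Weyman \cite{rw1,rw2}.

Our main result (Theorem \ref{mainthm}) solves the problem for $\cN$
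and for each of its irreducible components, with no condition on
$a,h,b$. In particular, the total local cohomology with support in
$\cN$ is multiplicity-free. A second result (Theorem \ref{descthm})
treats all the smaller orbit closures when $h\leq\max(a,b)$. We do not
treat the smaller orbit closures when $h>\max(a,b)$, nor complexes of
greater length.

For determinantal varieties, the local cohomological dimension was
found by Bruns and Schw\"anzl \cite{bs}, and the Lyubeznik numbers by
L\H{o}rincz and Raicu \cite{lr}. Perlman \cite{perlman} studies local
cohomology with Schubert support on compact Hermitian symmetric spaces.
For complexes of length two, Jeffries, Pandey, Singh and Walther
\cite{jpsw} computed the arithmetic rank and the local cohomological
dimension of $\cN$, and analysed its critical local cohomology module.
The local intersection cohomology of varieties of complexes is computed
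in \cite{fr}. To our knowledge the full list of composition factors was
not known for $\cN$ or for its components.

We fix notation in \S2 and state the results in \S3. In \S4 we reduce
each multiplicity to a Betti number. Section 5 proves Theorem
\ref{descthm}, by assembling Kempf's resolutions \cite{kempf} into a
simplicial variety and using Schubert classes to split the resulting
spectral sequence. Section 6 proves Theorem \ref{mainthm}. In \S7 we
deduce local cohomological dimensions and, when $h<\min(a,b)$,
Lyubeznik numbers.

All cohomology has complex coefficients. We write
$[i,j]=\{i,\dots,j\}$ and $x_+=\max(x,0)$, and $\qbin{n}{k}_q$ is the
Gaussian binomial coefficient. For $w\in S_h$, $\inv(w)$ is the number
of inversions and $\Des(w)=\{i\mid w(i)>w(i+1)\}$.

\section{Varieties of Complexes}
The group $G=GL(A)\times GL(H)\times GL(B)$ acts on
\[ E=\Hom(A,H)\times\Hom(H,B) \]
and preserves $\cN=\cN(a,h,b)=\{(X,Y)\in E\mid YX=0\}$. Its orbits in
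$\cN$ are
\[ \O_{k,l}=\{(X,Y)\in\cN\mid \rank X=k,\ \rank Y=l\}, \]
for $0\leq k\leq a$, $0\leq l\leq b$ and $k+l\leq h$. The closure
$Z_{r,s}=Z_{r,s}(a,h,b)$ of $\O_{r,s}$ is the union of the $\O_{k,l}$
with $k\leq r$ and $l\leq s$. Whenever we write $Z_{r,s}$ it is
understood that $r\leq a$, $s\leq b$ and $r+s\leq h$. If $h\geq a+b$
then $\cN$ is irreducible. If $h\leq a+b$, its irreducible components
are the $Z_{r,s}$ with $r+s=h$. Transposition identifies
$Z_{r,s}(a,h,b)$ with $Z_{s,r}(b,h,a)$.

Kempf's resolution of $Z_{k,l}$ is the vector bundle with fibre
$\Hom(A,U)\times\Hom(H/K,B)$ over the variety of flags
$U\subseteq K\subseteq H$ with $\dim U=k$ and $\dim H/K=l$. Hence
\begin{equation} \label{dimeqn}
d_{k,l}:=\dim\O_{k,l}=ka+lb+k(h-k)+l(h-k-l).
\end{equation}
When $(k,l)$ is given we put
\[ a'=a-k,\qquad h'=h-k-l,\qquad b'=b-l. \]
In this notation the codimension of $\O_{k,l}$ in $E$ is
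\begin{equation} \label{codimeqn}
c_{k,l}=ab-a'b'+h'(a'+b').
\end{equation}

Both $E$ and $E^*$ are representation spaces of a quiver of type $A_3$.
So $G$ has finitely many orbits on each, and every stabilizer is
connected, being the group of units of a finite-dimensional algebra.
Each orbit therefore carries exactly one simple $G$-equivariant
perverse sheaf. We write $IC_{k,l}$ for the one belonging to
$\O_{k,l}$, and $L_{k,l}$ for the corresponding simple $D$-module
on $E$.

\section{Local Cohomology}
Let $Z\subseteq\cN$ be closed and $G$-stable, and let $H^j_Z$ be the
$j$-th local cohomology module of $\C[E]$ with support in $Z$. Its
composition factors as a $D$-module are among the $L_{k,l}$ with
$\O_{k,l}\subseteq Z$. We record their multiplicities in
\[ \varphi_{k,l}(Z)=\sum_{j}\,[H^j_Z:L_{k,l}]\,t^{\,c_{k,l}-j}, \]
and abbreviate $\varphi_{0,0}$ to $\varphi$. Lemma \ref{slicelemma}
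will show that
\begin{equation} \label{sliceeqn}
\begin{split}
\varphi_{k,l}(\cN(a,h,b))&=\varphi(\cN(a',h',b')),\\
\varphi_{k,l}(Z_{r,s}(a,h,b))&=\varphi(Z_{r-k,s-l}(a',h',b')).
\end{split}
\end{equation}
So it is enough to give formulas for $\varphi$. Put $\bar a=\min(a,h)$
and $\bar b=\min(b,h)$.

\begin{theorem} \label{mainthm}
Let $a,h,b\geq0$ be arbitrary.
\begin{enumerate}
\item If $\bar a=\bar b$ then $\varphi(\cN)=t^{\bar a(2h-\bar a)}$.
Otherwise $\varphi(\cN)=0$.
\item Suppose $r+s=h$ and $rs=0$. Then $\varphi(Z_{r,s})$ is $1$ if
$h=0$, and $0$ if $h>0$.
\item Suppose $r+s=h$ and $r,s\geq1$. Then $\varphi(Z_{r,s})$ equals
\[
\begin{cases}
t^{a(2h-a)+(s-a)(s-a+2)}\qbin{\bar b-a-1}{s-a}_{t^2}
 &\text{if }a\leq s<b,\\[3pt]
t^{b(2h-b)+(r-b)(r-b+2)}\qbin{\bar a-b-1}{r-b}_{t^2}
 &\text{if }b\leq r<a,\\[3pt]
t^{\bar a(2h-\bar a)-1}&\text{if }\bar a=\bar b,\ r<a,\ s<b,\\
t^{3a^2}&\text{if }a=b=r=s,\\
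0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

By \eqref{codimeqn} and \eqref{sliceeqn}, part (1) can be restated as
follows.
\begin{corollary} \label{nullcor}
The module $L_{k,l}$ occurs in $\bigoplus_jH^j_\cN$ if and only if
$\min(a',h')=\min(b',h')$. It then occurs once, in degree
\[ j=ab-(a'-h')_+(b'-h')_+. \]
\end{corollary}

For the remaining orbit closures we have the next result. By
transposition it also covers the case $h\leq a$.
\begin{theorem} \label{descthm}
Suppose $h\leq b$ and $r+s<h$. Then
\[ \varphi(Z_{r,s})=
t^{r+s}\sum_{\substack{w\in S_h,\ w(1)\leq a\\
\Des(w)=[1,r]\cup[h-s,h-1]}}t^{2\inv(w)}
\ +\ t^{s}\sum_{\substack{w\in S_h,\ w(1)>a\\
\Des(w)=[h-s,h-1]}}t^{2\inv(w)}. \]
\end{theorem}

A permutation with descent set $[h-s,h-1]$ is determined by the set of
its last $s$ values, which can be any $s$-subset of $[1,h-1]$. So the
case $a=r=0$ of Theorem \ref{descthm}, together with transposition of
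matrices, gives
\begin{equation} \label{deteqn}
\varphi(Z_{0,s}(0,h,b))=t^{s(s+2)}\qbin{\bar b-1}{s}_{t^2}
\quad\text{for }s<\bar b.
\end{equation}
This is the formula of Raicu and Weyman.

\begin{example}
Let $a=h=b=2$. Then $H^3_\cN=L_{1,1}$, and $H^4_\cN$ has the five
composition factors $L_{0,0},L_{1,0},L_{0,1},L_{2,0},L_{0,2}$. For the
component $Z=Z_{1,1}$ the nonzero modules are $H^3_Z=L_{1,1}$ and
$H^5_Z=L_{0,0}$. This agrees with \eqref{deteqn}, since $Z$ is
isomorphic to the variety of $2\times4$ matrices of rank at most one.
\end{example}

\begin{example}
The elements of $S_4$ with descent set $\{1,3\}$ are $2143$, $3142$,
$3241$, $4132$ and $4231$. So for $h=4$ and $a,b\geq4$ we have
$\varphi(Z_{1,1})=t^6+t^8+2t^{10}+t^{12}$.
\end{example}

\section{Preliminary Lemmas}
Let $\iota:Z\to E$ be the inclusion. Under the Riemann--Hilbert
correspondence \cite{htt}, $H^j_Z$ becomes the $j$-th perverse
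cohomology sheaf of $\iota_*\iota^!\C_E[\dim E]$. The Verdier dual of
this complex is $\C_Z[\dim E]$, and each $IC_{k,l}$ is self-dual. Hence
\begin{equation} \label{rheqn}
\varphi_{k,l}(Z)=\sum_n\,[\,{}^p\mathcal{H}^{n}(\C_Z):IC_{k,l}]\,
t^{\,n-d_{k,l}}.
\end{equation}

\begin{lemma} \label{slicelemma}
The equalities \eqref{sliceeqn} hold.
\end{lemma}
\begin{proof}
Choose decompositions $A=A_1\oplus A'$, $H=H_1\oplus H'\oplus H_2$ and
$B=B_2\oplus B'$, where $A_1,H_1$ have dimension $k$ and $H_2,B_2$ have
dimension $l$. Let $\Omega\subseteq\cN$ be the open set on which the
components $A_1\to H_1$ of $X$ and $H_2\to B_2$ of $Y$ are invertible.
It meets $\O_{k,l}$. For $(X,Y)\in\Omega$ put
\[ \tilde A=X^{-1}(H'\oplus H_2),\qquad
\tilde H=Y^{-1}(B')\cap(H'\oplus H_2). \]
The coordinate projections identify these with $A'$ and $H'$, and
\[ A=A_1\oplus\tilde A,\quad H=XA_1\oplus\tilde H\oplus H_2,\quad
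B=YH_2\oplus B'. \]
Accordingly $(X,Y)$ is the direct sum of the isomorphisms $A_1\to XA_1$
and $H_2\to YH_2$ and a complex $\tilde A\to\tilde H\to B'$. Replacing
this last complex by any other, for instance by zero, does not change
the three decompositions. We obtain an isomorphism
\[ \Omega\cong(\Omega\cap\O_{k,l})\times\cN(a',h',b'), \]
under which $\O_{k+i,l+j}$ corresponds to $\O_{i,j}$ in the second
factor. The first factor is smooth and connected of dimension
$d_{k,l}$, so the claim follows from \eqref{rheqn}.
\end{proof}

Fix bases of $A$, $H$ and $B$, each denoted $e_1,e_2,\dots$. Let
$\eta_1:H\to A$ and $\eta_2:B\to H$ send $e_i$ to $e_i$ when the latter
exists, and to $0$ otherwise. Define $f\in E^*$ by
\[ f(X,Y)=\tr(\eta_1X)+\tr(\eta_2Y)=\sum_iX_{ii}+\sum_iY_{ii}. \]
Since $\eta_1$, $\eta_2$ and $\eta_1\eta_2$ all have the largest
possible rank, $f$ lies in the open $G$-orbit of $E^*$. For a locally
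closed subset $C\subseteq E$ we put
\[ C^-=\{z\in C\mid\re f(z)\leq0\},\qquad \Phi^n(C)=H^n_c(C^-). \]

\begin{lemma} \label{fourierlemma}
If $Z\subseteq\cN$ is closed and $G$-stable, the coefficient of $t^n$
in $\varphi(Z)$ is
\[ \dim\Phi^n(Z)=\dim H^n(Z,Z\cap f^{-1}(1)). \]
\end{lemma}
\begin{proof}
We use the Fourier--Sato transform $K\mapsto K^\wedge$; see
\cite[\S3.7 and \S10.3]{ks}. The functor $K\mapsto K^\wedge[\dim E]$ is
an equivalence from $\C^\times$-conic perverse sheaves on $E$ to those
on $E^*$, and it preserves $G$-equivariance. The stalk of $K^\wedge$ at
$f$ is $R\Gamma_c(E^-,K)$, and the costalk is
$R\Gamma_{\{\re f\geq0\}}(E,K)[-2\dim E]$.

Equivariant sheaves are conic, because the dilations of $E$ come from
$G$. The transform of $IC_{0,0}$ is the constant sheaf, and up to shift
this is the only simple equivariant perverse sheaf on $E^*$ with full
support. So the transform of every other $IC_{k,l}$ vanishes at $f$. By
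\eqref{rheqn}, the required coefficient is the dimension of the $n$-th
cohomology of the stalk of $(\C_Z)^\wedge$ at $f$, which is
$\Phi^n(Z)$.

The cohomology sheaves of $(\C_Z)^\wedge$ are locally constant near
$f$, so the stalk and the shifted costalk agree. This gives
$\Phi^n(Z)\cong H^n(Z,Z\cap\{\re f<0\})$. By scaling,
$Z\cap\{\re f<0\}$ deformation retracts to $Z\cap f^{-1}(-1)$, and we
may replace $-1$ by $1$.
\end{proof}

\section{Resolutions of the Orbit Closures}
In this section we prove Theorem \ref{descthm}. So assume $h\leq b$ and
$r+s<h$, and write $Z=Z_{r,s}$. The construction below is modelled on
Vassiliev's topological order complexes of subspaces \cite{vassiliev},
and the splitting by descent sets goes back to Solomon \cite{solomon}.

Give $\Pi=[0,r]\times[0,s]$ the product order. For a chain
\[ c=\big((k_0,l_0)<\cdots<(k_p,l_p)\big) \]
in $\Pi$, let $S(c)$ be the set of all $k_i$ and all $h-l_i$. Let
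$\F_c$ be the variety of partial flags $(W_d)_{d\in S(c)}$ in $H$, where
$\dim W_d=d$, and let
\[ Z_c=\{(W,X,Y)\in\F_c\times E\mid
\im X\subseteq W_{k_0},\ W_{h-l_0}\subseteq\ker Y\}. \]
This is a vector bundle over $\F_c$, and it is proper over $Z$. For
each nonempty subchain $c'$ of $c$ there is a forgetful map
$Z_c\to Z_{c'}$. Thus the $Z_c$ form a semi-simplicial variety over
$Z$, with the chains of $p+1$ elements in degree $p$.

\begin{lemma} \label{sslemma}
There is a spectral sequence of mixed Hodge structures
\[ E_1^{p,q}=\bigoplus_{|c|=p+1}H^q(Z_c,Z_c\cap f^{-1}(1))
\ \Longrightarrow\ H^{p+q}(Z,Z\cap f^{-1}(1)), \]
in which $d_1$ is the alternating sum of the pullback maps.
\end{lemma}
\begin{proof}
The fibre over $(X,Y)\in Z$ is the semi-simplicial variety of strict
chains of pairs $(U,K)$ with
\[ \im X\subseteq U\subseteq K\subseteq\ker Y,\qquad
(\dim U,\dim H/K)\in\Pi. \]
There is a least such pair, namely $(\im X,\ker Y)$, and it is the only
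pair of its dimensions. So the geometric realization of the fibre is a
cone. By proper base change, the augmentation to $Z$ has cohomological
descent, and so does its restriction over $Z\cap f^{-1}(1)$. Now take
the spectral sequence of this semi-simplicial pair, which is compatible
with mixed Hodge structures by \cite[\S8.3]{deligne} (see also
\cite[Chapter 5]{ps}).
\end{proof}

For $w\in S_h$, let $\kappa(w)$ be the largest $k\geq0$ such that
$w(1),\dots,w(k)$ all exceed $a$. Call a chain $c$
\emph{$w$-admissible} if
\[ \Des(w)\subseteq S(c),\qquad k_0\leq\kappa(w),\qquad l_0=0. \]
A chain containing a $w$-admissible chain is $w$-admissible. So these
chains span a subcomplex $C_w$ of the simplicial cochain complex of the
order complex of $\Pi$.

\begin{lemma} \label{splitlemma}
We have $\varphi(Z)=\sum_{w\in S_h}\sum_p\dim H^p(C_w)\,t^{p+2\inv(w)}$.
\end{lemma}
\begin{proof}
Let $\F_c^0\subseteq\F_c$ be the locus where $f$ vanishes on the fibre
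of $Z_c$. Then $Z_c\cap f^{-1}(1)$ is a bundle of affine spaces over
$\F_c\setminus\F_c^0$. Therefore
\[ H^q(Z_c,Z_c\cap f^{-1}(1))\cong H^q(\F_c,\F_c\setminus\F_c^0), \]
compatibly with the forgetful maps. A flag lies in $\F_c^0$ exactly
when $W_{k_0}\subseteq\ker\eta_1$ and $W_{h-l_0}\supseteq\im\eta_2$.
Since $h\leq b$, the map $\eta_2$ is surjective. So $\F_c^0$ is empty
if $l_0>0$, while for $l_0=0$ it is defined by
$W_{k_0}\subseteq\langle e_i\mid i>a\rangle$.

The orbits on $\F_c$ of the lower triangular subgroup of $GL(H)$ are
indexed by the $w$ with $\Des(w)\subseteq S(c)$. The orbit indexed by
$w$ contains the flag $W_d=\langle e_{w(1)},\dots,e_{w(d)}\rangle$, and
its closure has a class $\sigma_w\in H^{2\inv(w)}(\F_c)$. These classes
form a basis, and pullback along a forgetful map takes $\sigma_w$ to
$\sigma_w$. The closed set $\F_c^0$ is a union of such orbits. By
duality, $H^*(\F_c,\F_c\setminus\F_c^0)$ is the homology of $\F_c^0$.
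It therefore embeds in $H^*(\F_c)$, as the span of those $\sigma_w$ for
which $c$ is $w$-admissible.

It follows that the row $E_1^{\bullet,q}$ in Lemma \ref{sslemma} is the
direct sum of the $C_w$ with $2\inv(w)=q$. It also follows that this
row is pure of weight $q$, so the spectral sequence degenerates at
$E_2$. Lemma \ref{fourierlemma} completes the proof.
\end{proof}

Theorem \ref{descthm} is now a consequence of the next Lemma.
\begin{lemma}
The complex $C_w$ is acyclic except in the following two cases, in
which its cohomology is one-dimensional.
\begin{enumerate}
\item If $w(1)\leq a$ and $\Des(w)=[1,r]\cup[h-s,h-1]$, the cohomology
is in degree $r+s$.
\item If $w(1)>a$ and $\Des(w)=[h-s,h-1]$, it is in degree $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $[1,r]$ and $[h-s,h-1]$ are disjoint, and $C_w=0$ unless
$\Des(w)$ lies in their union. Assume that it does, and put
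\[ D=\Des(w)\cap[1,r],\qquad D'=\{l\in[1,s]\mid h-l\in\Des(w)\}. \]
The order complex of $\Pi$ is the standard triangulation of
$\Delta^r\times\Delta^s$. The open simplex $c$ lies in the product of
the open faces $I=\{k_0,\dots,k_p\}$ and $J=\{l_0,\dots,l_p\}$, and $c$
is $w$-admissible if and only if
\[ I\supseteq D,\quad\min I\leq\kappa(w),\qquad\text{and}\qquad
J\supseteq D'\cup\{0\}. \]
By the K\"unneth formula, $H^*(C_w)$ is the tensor product of two
relative cohomology groups of simplices. These are computed by the
cochains on the faces $I$, respectively $J$, satisfying the stated
conditions.

If some vertex can be added or removed without affecting the
conditions, the corresponding complex is acyclic. So the second factor
vanishes unless $D'=[1,s]$, when it is $\C$ in degree $s$. If
$\kappa(w)=0$, that is $w(1)\leq a$, the first factor likewise vanishes
unless $D=[1,r]$, when it is $\C$ in degree $r$.

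Suppose $\kappa(w)\geq1$. If $D$ is empty then $\kappa(w)>r$, every
face $I$ is allowed, and the first factor is $\C$ in degree $0$. If $D$
is nonempty then it meets $[1,\kappa(w)]$, because either
$\kappa(w)>r$ or $\kappa(w)\in D$. The condition on $\min I$ is then
redundant, and the vertex $0$ shows that the first factor vanishes.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
Now $a,h,b$ are arbitrary again. Let $\cN_s=\cN_s(a,h,b)$ be the subset
of $\cN$ where $\rank Y\leq s$, so that $\cN_{-1}$ is empty. Let
$\cN^r$ be the subset where $\rank X\leq r$. We will use repeatedly
that a closed half-space has no compactly supported cohomology. By base
change, the same holds for a locally closed set which admits a map all
of whose nonempty fibres are closed half-spaces.

\begin{lemma} \label{steplemma}
If $a,h,b\geq1$ and $s\geq0$, then
\[ \varphi(\cN_s(a,h,b))=t^{2h-1}\,\varphi(\cN_{s-1}(a-1,h-1,b-1)). \]
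\end{lemma}
\begin{proof}
Write $C$ and $C'$ for the varieties on the left and right. Let
$\Gamma$ be the vector space of pairs $(\alpha,\beta)\in H^*\times B^*$
with $\alpha(e_1)=\beta(e_1)=0$. To such a pair attach the unipotent
elements
\[ u=1+e_1\alpha\in GL(H),\qquad v=1+e_1(\beta+\alpha\eta_2)\in GL(B). \]
Then $\eta_1u=\eta_1+e_1\alpha$ and $u^{-1}\eta_2v=\eta_2+e_1\beta$, so
\begin{equation} \label{moveeqn}
f(uX,vYu^{-1})=f(X,Y)+\alpha(Xe_1)+\beta(Ye_1).
\end{equation}
Let $T\subseteq C\times\Gamma$ be the set where \eqref{moveeqn} has
nonpositive real part. Since $C$ is $G$-stable,
$T\cong C^-\times\Gamma$.

Let $C_0\subseteq C$ be the closed subset where $Xe_1$ and $Ye_1$ are
multiples of $e_1$. The fibres of $T$ over $C\setminus C_0$ are closed
half-spaces, and the part of $T$ over $C_0$ is $C_0^-\times\Gamma$.
Comparing the two descriptions of $T$ gives $\Phi^n(C)\cong\Phi^n(C_0)$.

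A point of $C_0$ has the block form
\[ X=\begin{pmatrix}x&\xi\\0&X'\end{pmatrix},\qquad
Y=\begin{pmatrix}y&\zeta\\0&Y'\end{pmatrix}, \]
where $x,y\in\C$, and the conditions on it are
\[ yx=0,\qquad y\xi+\zeta X'=0,\qquad Y'X'=0,\qquad\rank Y\leq s. \]
Here $f(X,Y)=x+y+f(X',Y')$. On the closed subset $y=0$ the entry $x$ is
unconstrained, so this subset contributes nothing to $\Phi^n(C_0)$. On
the open subset $y\neq0$ we have $x=0$ and $\xi=-y^{-1}\zeta X'$, and
$\rank Y=1+\rank Y'$. So that subset is
$\C^\times\times\C^{h-1}\times C'$. Hence
\[ \Phi^n(C)\cong H_c^{n-2h+2}
\big(\{(y,z)\in\C^\times\times C'\mid\re(y+f(z))\leq0\}\big). \]
With $\C$ in place of $\C^\times$ the right-hand side would vanish in
all degrees. The long exact sequence for the closed subset $y=0$
therefore identifies it with $\Phi^{n-2h+1}(C')$. Now apply Lemma
\ref{fourierlemma}.
\end{proof}

\begin{corollary} \label{onecor}
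Suppose $s<\bar b$. If $a>s$ then $\varphi(\cN_s)=0$, and if $a\leq s$
then
\[ \varphi(\cN_s)=
t^{a(2h-a)+(s-a)(s-a+2)}\qbin{\bar b-a-1}{s-a}_{t^2}. \]
\end{corollary}
\begin{proof}
Applying Lemma \ref{steplemma} $m$ times produces the factor
$t^{m(2h-m)}$. If $a>s$, take $m=s+1$ and arrive at the empty set. If
$a\leq s$, take $m=a$ and use \eqref{deteqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $Z$ is a linear subspace, $\C_Z$ is a shifted simple perverse sheaf,
so $\varphi(Z)$ is $1$ for $Z=0$ and $0$ otherwise. This gives (2).

For (1), let $m=\min(a,h,b)$ and apply Lemma \ref{steplemma} $m$ times
to $\cN=\cN_h$. We arrive at $\cN(a-m,h-m,b-m)$, which is a linear
space. It is zero exactly when $h=m$ or $a=b=m$, that is, when
$\bar a=\bar b$. In that case $m=\bar a$.

In (3) we have $r,s<h$. If $r=a$ and $s=b$, then $Z_{r,s}=\cN$ and
$h=a+b$, so the claim follows from (1). If $r=a$ and $s<b$, then
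$Z_{r,s}=\cN_s$ and the claim is Corollary \ref{onecor}. The case
$r<a$, $s=b$ is the transpose of this one.

Finally suppose $r<a$ and $s<b$. Since $r+s=h$, we have
$\cN=\cN^r\cup\cN_s$ and $Z_{r,s}=\cN^r\cap\cN_s$. So there is a long
exact sequence
\[ \Phi^n(\cN)\to\Phi^n(\cN^r)\oplus\Phi^n(\cN_s)\to
\Phi^n(Z_{r,s})\to\Phi^{n+1}(\cN). \]
By Corollary \ref{onecor}, $\varphi(\cN_s)\neq0$ forces
$\bar a\leq s<\bar b$. Similarly $\varphi(\cN^r)\neq0$ forces
$\bar b\leq r<\bar a$, and by (1), $\varphi(\cN)\neq0$ forces
$\bar a=\bar b$. Thus at most one of the three is nonzero, and
\[ \varphi(Z_{r,s})=
\varphi(\cN_s)+\varphi(\cN^r)+t^{-1}\varphi(\cN). \]
The three terms are the first three cases of (3).
\end{proof}

\section{Cohomological Dimension and Lyubeznik Numbers}
Let $\lcd(Z)$ be the largest $j$ with $H^j_Z\neq0$. Corollary
\ref{nullcor} gives $\lcd(\cN)=ab-(a-h)_+(b-h)_+$, which recovers a
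result of \cite{jpsw}. For the other varieties we obtain the following.

\begin{corollary}
\begin{enumerate}
\item Suppose $r+s=h$ and $r,s\geq1$. Then $\lcd(Z_{r,s})-ab$ is the
largest of the following numbers:
\begin{itemize}
\item $-(a-r)(b-s)$;
\item $1-(a-h)_+(b-h)_+$, if $r<a$ and $s<b$;
\item $(h-a)(b-s)+(h-a-i)(i-2)$ for $1\leq i\leq\min(r,h-a)$, if $s<b$;
\item $(h-b)(a-r)+(h-b-i)(i-2)$ for $1\leq i\leq\min(s,h-b)$, if $r<a$.
\end{itemize}
\item Suppose $h\leq\min(a,b)$ and $r+s\leq h-2$. Then
\[ \lcd(Z_{r,s})=h(a+b)-r(r+2)-s(s+2). \]
\end{enumerate}
\end{corollary}
\begin{proof}
The largest degree in which $L_{k,l}$ occurs is $c_{k,l}$ minus the
lowest exponent in $\varphi_{k,l}$.

For (1), the orbit $\O_{r,s}$ gives the first number, and so does the
fourth case of Theorem \ref{mainthm}(3). The third case gives
$1-(a'-h')_+(b'-h')_+$. This is largest for $k=(h-b)_+$ and
$l=(h-a)_+$, a choice which falls under the third case whenever $r<a$
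and $s<b$.

In the first case put $i=r-k$ and $x=s-l-a'$. The constraints are
$s<b$, $1\leq i\leq r$ and $0\leq x\leq h-a-i$. By \eqref{codimeqn} the
largest degree is
\[ ab+(x+i)(b-s)+x(i-2). \]
This is nondecreasing in $x$, so we take $x=h-a-i$. The second case is
the transpose of the first.

For (2), the lowest exponent in $\varphi_{k,l}$ is
$(r-k)(r-k+2)+(s-l)(s-l+2)$, by Theorem \ref{descthm}. By
\eqref{dimeqn},
\[ d_{k,l}\geq k(2h-k)+l(2h-k-l)\geq k(2r+2-k)+l(2s+2-l). \]
So the maximum is attained at $k=l=0$.
\end{proof}

The Lyubeznik number $\lambda_{i,n}(Z)$ at the origin is the length of
the $D$-module $H^i_{\{0\}}(H^{\dim E-n}_Z)$. When $h<\min(a,b)$, our
theorems and the next formula determine these numbers for $\cN$ and for
every $Z_{r,s}$.

\begin{corollary}
Suppose $h<\min(a,b)$, and let $Z\subseteq\cN$ be closed and
$G$-stable. Then every $H^j_Z$ is semisimple, and
\[ \sum_{i,n}\lambda_{i,n}(Z)\,u^it^n=
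\sum_{\O_{k,l}\subseteq Z}(ut)^{d_{k,l}}
\qbin{h}{k}_{u^{-2}}\qbin{h-k}{l}_{u^{-2}}\varphi_{k,l}(Z). \]
\end{corollary}
\begin{proof}
Consider Kempf's resolution of $Z_{k+i,l+j}$, where $i+j\geq1$. Its
fibre over a point of $\O_{k,l}$ is a partial flag variety of dimension
\[ e=i(h'-i)+j(h'-i-j)\leq(i+j)(h'-1). \]
The codimension of $\O_{k,l}$ in $Z_{k+i,l+j}$ is $ia'+jb'+e$. Since
$a',b'\geq h'+1$, this is at least $2e+2$. So the resolution is small,
and the stalks of $IC_{k+i,l+j}$ are the cohomology of its fibres.
Moreover the restriction of $IC_{k+i,l+j}$ to $\O_{k,l}$ lies in
perverse degrees $\leq-2$, and dually its corestriction lies in degrees
$\geq2$.

Computing $\mathrm{Ext}^1$ orbit by orbit, we see that there are no
nontrivial extensions between two distinct sheaves $IC_{k,l}$. An
equivariant perverse sheaf with only one isomorphism class of
composition factors is the intermediate extension of an equivariant
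local system on an orbit, and such a local system is constant. Hence
$H^j_Z$ is semisimple.

Finally, the length of $H^i_{\{0\}}(L_{k,l})$ is the dimension of the
stalk of $IC_{k,l}$ at $0$ in degree $-i$. By smallness, this is the
Betti number in degree $d_{k,l}-i$ of the variety of flags
$U\subseteq K\subseteq H$ of \S2. The formula follows.
\end{proof}

\end{document}
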